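# Active Brownian disks in the thermodynamic limit: from the passive equation of state to the threshold of motility-induced phase separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the steady state of self-propelled repulsive disks returns to equilibrium thermodynamics as the Péclet number tends to zero, at every density and uniformly in the number of particles. The pressure converges to the passive equation of state. On every large scale, up to that of the box, the local density concentrates on the values that coexist in equilibrium with the mean density. Away from passive coexistence, demixing with a given density contrast therefore requires a minimal activity that does not depend on system size. At arbitrary activity, the energy and pressure per particle are at most of order $1+\mathrm{Pe}^2$. The results hold for the steep singular potential used in simulations, with no closure and no assumption on the phases.

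---

Self-propelled particles consume energy everywhere in the bulk, and their steady states do not minimize a free energy [1]. The standard example is that of Active Brownian Particles (ABP), which interact only through repulsion and nevertheless undergo motility-induced phase separation (MIPS) [2]. A basic question is how this behavior connects to equilibrium when the propulsion is turned down.

Digregorio *et al.* [3] addressed the question in two dimensions by simulating up to $512^2$ disks. They found that the two-step melting of passive disks [4] survives at low Péclet number Pe. In their diagram, liquid–hexatic coexistence ends near $\mathrm{Pe}=3$ and MIPS appears only for $\mathrm{Pe}\gtrsim35$. A kinetic Monte Carlo model also shows separate melting and MIPS regions [5], whereas for dumbbells the demixed region reaches the passive axis [6]. Later simulations uncovered large-scale structure in the demixed state that is very sensitive to weak perturbations [7].

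Analytical work has not shown that the low-activity part of this picture holds for infinite systems. The pressure has an exact expression in terms of unknown correlations [8], and theories of coexistence require constitutive input [9]. The low-Pe equation of state of Ref. [10] rests on approximations that its authors describe as uncontrolled. Exact hydrodynamic equations have been derived for lattice gases whose activity is scaled with the system size [11].

The difficulty is the order of limits. At fixed particle number the steady state tends to the Boltzmann distribution, but a phase diagram refers to $N\to\infty$ taken first. An inhomogeneity of size $L$ dissipates at a rate of order $L^{-2}$ per particle, which any fixed activity can afford. Indeed, the lattice gas of Ref. [11] demixes although its propulsion speed vanishes as $1/L$.

Here we control the thermodynamic limit of the model simulated in Ref. [3]. We prove that (i) the energy per particle stays bounded at every activity, and (ii) as $\mathrm{Pe}\to0$ the pressure, the possible coexisting densities and the local statistics become those of equilibrium, however fast $N$ grows. To our knowledge, neither statement had been proved for off-lattice ABP at fixed density. Technical proofs are given in the Supplementary Material (SM).

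We place $N$ particles in a periodic square $\mathbb T$ of side $L\ge10$. The friction, $k_BT$ and the interaction range are set to one. The equations of motion are

$$
\dot{\mathbf r}_i=v\,\mathbf n_i+\mathbf F_i+\sqrt2\,\boldsymbol\xi_i,\qquad \dot\theta_i=\sqrt{2D}\,\eta_i, \tag{1}
$$

with independent unit white noises, $\mathbf n_i=(\cos\theta_i,\sin\theta_i)$ and $v=\mathrm{Pe}$. The forces are $\mathbf F_i=-\nabla_iH$, where $H=\sum_{i<j}U(r_{ij})$ and

$$
U(r)=\varepsilon\,(r^{-p/2}-1)^2\ \ (r<1),\qquad U(r)=0\ \ (r\ge1).
$$

We allow any $p\ge4$ and $\varepsilon,D>0$. Reference [3] corresponds to $p=64$, $\varepsilon=20$ and $D=3$.

The mean density $\bar\rho=N/L^2=4\phi/\pi$ is at most an arbitrary fixed value $\rho_*$. Constants $c,C>0$ depend only on $p,\varepsilon,D,\rho_*$ unless indicated. The steady state is unique (SM), hence translation invariant, and $\langle\cdot\rangle$ denotes its average.

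***The equation of state.*** Put $\omega(r)=r|U'(r)|$. The mechanical pressure measured in Ref. [3] has the steady-state form [8]

$$
P=\bar\rho+\frac1{2L^2}\Big\langle\sum_{i<j}\omega(r_{ij})\Big\rangle+P_{\rm act},\qquad 
P_{\rm act}=\frac{v}{2DL^2}\sum_i\langle\mathbf n_i\cdot(v\mathbf n_i+\mathbf F_i)\rangle .
$$

Let $Q_R(x)$ be the square of side $R$ centered at $x$, and let $\rho_R(x)$ be the number of particles in it divided by $R^2$. Let $d_i$ be the smaller of $1$ and the distance from particle $i$ to its nearest neighbor. We measure compression by

$$W=\sum_i d_i^{-p}\ \ge N .$$

**Theorem 1.** *For every Pe and $N$, $\langle W\rangle\le C(1+\mathrm{Pe}^2)N$. Consequently $\langle H\rangle/N$, $P/\bar\rho$ and $\langle\rho_R^{1+p/2}\rangle/\bar\rho$ (for $1\le R\le L$) are all at most $C(1+\mathrm{Pe}^2)$.*

The power of Pe cannot be lowered in a bound valid for all densities up to $\rho_*$, since a single particle has $P/\bar\rho=1+\mathrm{Pe}^2/2D$.

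We use two facts about the passive system.

- Let $Z(B,n)=\frac1{n!}\int_{B^n}e^{-H}$. When a parallelogram $B$ is dilated and $n/|B|\to\rho\ge0$, the quantity $-|B|^{-1}\log Z$ tends to a finite, convex, continuous function $f_{\rm eq}(\rho)$, independent of the shape [12].
- The pressure $P_{\rm eq}=\rho f_{\rm eq}'-f_{\rm eq}$ is continuous in $\rho$ [13].

The function $P_{\rm eq}$ is nondecreasing and at least $\rho$. Hence

$$\mathcal I(\bar\rho)=\{\rho:\ P_{\rm eq}(\rho)=P_{\rm eq}(\bar\rho)\}$$

is a compact interval. It reduces to the point $\bar\rho$ except on a first-order plateau.

A random infinite configuration is a *canonical Gibbs state* if, given the particles outside any square and the number inside it, the positions inside have the Boltzmann distribution.

**Theorem 2.** *Take any sequence of systems with $\mathrm{Pe}_k\to0$, $L_k\to\infty$ and $\bar\rho_k\to\bar\rho>0$. No relation between the rates is assumed. Then:*

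*(a) $P_k\to P_{\rm eq}(\bar\rho)$.*

*(b) $\langle\operatorname{dist}(\rho_{R_k},\mathcal I(\bar\rho))\rangle\to0$ for any lengths $R_k\to\infty$ with $R_k\le L_k$.*

*(c) The distributions of positions in bounded windows converge along subsequences. Every limit $\nu$ is a translation-invariant canonical Gibbs state with finite energy density. Its density $\lim_{R\to\infty}\rho_R$ has mean $\bar\rho$ and lies in $\mathcal I(\bar\rho)$ almost surely.*

***Coexistence and MIPS.*** Since the rates are arbitrary, Theorem 2 covers the physical order of limits. It has three consequences for the phase diagram.

First, take a compact set of positive densities that meets no passive plateau. For every $\delta>0$ there are $\mathrm{Pe}_0>0$ and $R_0$ such that, on this set,

$$
\langle|\rho_R-\bar\rho|\rangle\le\delta\qquad\text{whenever }\mathrm{Pe}\le\mathrm{Pe}_0,\ \ R_0\le R\le L. \tag{2}
$$

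Otherwise a sequence of counterexamples would contradict (b). Equation (2) limits both bulk demixing and large bubbles or clusters.

Second, suppose that a coexistence region extends down to $\mathrm{Pe}=0$, with both phases occupying a finite fraction of the box. By (b), both binodals must end in the same interval $\mathcal I$. Such a region either closes to zero width or ends inside a passive plateau.

Third, suppose that the passive system has a plateau $[\rho_-,\rho_+]$ containing $\bar\rho$, and that the transition is of the ordinary two-phase kind. By this we mean that its translation-invariant canonical Gibbs states of finite energy density give zero probability to densities in $(\rho_-,\rho_+)$. Then (c) shows that, as $k\to\infty$ and then $R\to\infty$, the law of $\rho_R$ tends to

$$
\frac{\rho_+-\bar\rho}{\rho_+-\rho_-}\,\delta_{\rho_-}+\frac{\bar\rho-\rho_-}{\rho_+-\rho_-}\,\delta_{\rho_+}.
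$$

The weakly active system thus inherits the passive binodals and the lever rule. This is the limiting form of the bimodal distributions reported at $\mathrm{Pe}=1$ in Ref. [3].

***Mechanical balance.*** Write $X,\mathbf n,\mathbf F$ for the $2N$-component vectors of positions, orientations and forces, and $\mu(X,\theta)$ for the stationary density. Define

$$\mathbf G=\nabla_X\log\mu-\mathbf F,\qquad \mathbf V=v\mathbf n-\mathbf G .$$

The field $\mathbf G$ vanishes in equilibrium, and $\mathbf V$ is the velocity of the probability current. Stationarity says that, for test functions $g$,

$$
\langle\mathbf V\cdot\nabla_Xg\rangle=D\langle\nabla_\theta\log\mu\cdot\nabla_\theta g\rangle . \tag{3}
$$

Integration by parts gives, for vector fields $\mathbf w$,

$$
\langle\mathbf F\cdot\mathbf w+\nabla_X\cdot\mathbf w\rangle=-\langle\mathbf G\cdot\mathbf w\rangle . \tag{4}
$$

The admissible $g$ and $\mathbf w$ are specified in Sec. S2.

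Taking $g=\log\mu+H$ in Eq. (3) shows that $\langle\mathbf V\cdot\mathbf G\rangle\ge0$. Since $|\mathbf V+\mathbf G|^2=v^2N$ and $P_{\rm act}=v\langle\mathbf n\cdot\mathbf V\rangle/2DL^2$, we obtain

$$
\langle|\mathbf V|^2\rangle+\langle|\mathbf G|^2\rangle\le v^2N,\qquad 0\le P_{\rm act}\le\bar\rho v^2/2D. \tag{5}
$$

To reach large scales we use the decorrelation of the orientations, which also underlies the swim-pressure formula [8]. Let $\Psi(X)$ have a Lipschitz gradient, with Hessian of operator norm at most $M$.

- Equation (3) with $g=\Psi$ gives $\langle\mathbf G\cdot\nabla\Psi\rangle=v\langle\mathbf n\cdot\nabla\Psi\rangle$.
- Equation (3) with $g=\mathbf n\cdot\nabla\Psi$ gives $D\langle\mathbf n\cdot\nabla\Psi\rangle=\langle\mathbf V\cdot\nabla^2\Psi\,\mathbf n\rangle$.

Combining these with Eqs. (4) and (5),

$$
|\langle\mathbf F\cdot\nabla\Psi+\Delta\Psi\rangle|\le Mv^2N/D. \tag{6}
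$$

The bound does not involve $\nabla\Psi$, whose components can be as large as $L$.

We need a function $\Psi$ with bounded Hessian that detects density variations on all scales. We use a quadratic transport cost whose Brenier potential [14] has capped curvature. Such potentials occur in weak and regularized optimal transport [15]. Testing a positive stress against a Brenier map is an idea taken from displacement convexity and compensated integrability [16].

For a function $\psi$ on the plane, write $\hat\psi=|x|^2/2-\psi$ and let $\psi^*$ be its Legendre transform. Let $\mathcal C_M$ be the set of $\psi$ with $\hat\psi$ periodic and $0\le\nabla^2\psi\le M$. We add a uniform background $\Lambda$ to the density, set $f=\Lambda+\rho_R$ and $\bar f=\Lambda+\bar\rho$, and define

$$
\Psi(X)=\max_{\psi\in\mathcal C_M}J(X,\psi),\qquad J(X,\psi)=\int_{\mathbb T}\hat\psi\,f+\bar f\int_{\mathbb T}\widehat{\psi^*}. \tag{7}
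$$

With $\mathbf e_{ij}$ the unit vector from $j$ to $i$, the coarse-grained thermal and virial stress is

$$
\Sigma_R(x)=\rho_R(x)I+\frac1{R^2}\sum_{i<j}\omega(r_{ij})\,\ell_{ij}(x)\,\mathbf e_{ij}\otimes\mathbf e_{ij}.
$$

Here $\ell_{ij}(x)$ is the fraction of the segment $ij$ that lies in $Q_R(x)$. The matrix $\Sigma_R$ is positive semidefinite because the forces are repulsive. Applying Eq. (6) to Eq. (7) gives our main tool, proved in Sec. S3.

**Lemma 1.** *Let $M\ge3$, $\Lambda\ge1$ and $1\le R\le L$. Let $A(x)$ be the Hessian of the maximizer in Eq. (7). Then $0\le A\le M$, the spatial mean of $A$ is $I$, and*

$$
\operatorname{tr}A\ge\min\Big\{M,\ 2\sqrt{f/\bar f}\Big\}\quad\text{almost everywhere}, \tag{8}
$$

$$
\Big\langle\int_{\mathbb T}\Sigma_R:(A-I)\Big\rangle\le MN\Big(\frac{v^2}D+\frac2{\Lambda R^2}\Big). \tag{9}
$$

***High densities.*** Equations (8) and (9) penalize dense regions provided that these push in every direction. We must therefore treat separately force chains and small tight clusters.

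Call particle $i$ *braced* if $\sum_j\omega(r_{ij})(\mathbf e\cdot\mathbf e_{ij})^2\ge c_0d_i^{-p}$ for every unit vector $\mathbf e$. Call it *crowded* if more than $N_0$ particles lie within distance $2$ of it. Section S2 proves the following.

**Lemma 2.** *There is $c_0>0$ such that, for all $N_0$ and $r\le1/2$, the sum of $d_i^{-p}$ over the particles with $d_i\le r$ that are not both braced and crowded has mean at most $C(N_0)\,r\,(\langle W\rangle+v^2N)$.*

*Proof of Theorem 1.* Use Lemma 1 with $R=6$ and $\Lambda=M$, and take an integer $N_0\ge9M^2(M+\rho_*)$. If $i$ is crowded, then $\rho_6\ge N_0/36$ on the unit disk $B_i$ around it. Equation (8) gives $\operatorname{tr}A\ge M$ on $B_i$.

A square of side $6$ centered on any point of a bond of $i$ contains $B_i$. By positivity,

$$
\int\Sigma_6:A\ \ge\ \frac1{72}\sum_i\sum_{j\ne i}\omega(r_{ij})\,\mathbf e_{ij}\cdot\Big(\int_{B_i}A\Big)\mathbf e_{ij}\ \ge\ cM\sum_{\substack{i\ \rm braced\\ \rm and\ crowded}}d_i^{-p}.
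$$

On the other hand, $\int\operatorname{tr}\Sigma_6\le CW$ by the packing bound (S1). Let $W_r=\sum_{d_i\le r}d_i^{-p}$. Equation (9) and Lemma 2 yield

$$
\langle W_r\rangle\le\Big(\frac CM+C(M)\,r\Big)\big(\langle W\rangle+v^2N\big)+Cv^2N .
$$

Given $\delta>0$, choose $M$ and then $r=r(\delta)$ so that the first bracket is below $\delta$. We have $W\le W_r+r^{-p}N$, and $\langle W\rangle$ is finite at fixed $N$. The choice $\delta=1/2$ therefore proves $\langle W\rangle\le C(1+v^2)N$. The other bounds follow from Eqs. (5), (S1) and (S2). ∎

Inserting this bound in the last display gives, for every $\delta\le1$,

$$
\langle W_{r(\delta)}\rangle\le C(\delta+v^2)N. \tag{10}
$$

At weak activity, highly compressed regions thus carry a negligible part of the stress.

***Equality of pressures.*** The last ingredient is local equilibrium. Its proof in Sec. S4 follows the one-block method and the virial argument of Refs. [17], with Eq. (10) supplying the cutoff at high density. We use the truncated pressure $\Pi=\min\{P_{\rm eq}(\rho_R),m\}$.

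**Lemma 3.** *Every sequence as in Theorem 2 has a subsequence along which the local distributions converge to a translation-invariant canonical Gibbs state $\nu$ of finite energy density, and*

$$
\lim_{m\to\infty}\ \limsup_{R\to\infty}\ \limsup_{k\to\infty}\ \langle|\Sigma_R-\Pi I|\rangle=0. \tag{11}
$$

This alone allows distant regions to have different pressures. Lemma 1 excludes that possibility.

*Proof of Theorem 2.* It suffices to work along such a subsequence. We drop the index $k$, write $\bar P=P_{\rm eq}(\bar\rho)$, take $m\ge P_{\rm eq}(\rho_*)+1$, and use Lemma 1 with $M=3$. Define

$$
s=(\rho_R-\bar\rho)/\bar f,\qquad q=\min\{1,\ 2\sqrt{1+s}-2\}.
$$

The function $q$ has the sign of $s$ and satisfies $q\ge s-s^2$ and $|q|\ge\frac12\min\{|s|,1\}$. Equation (8) reads $\operatorname{tr}A-2\ge q$. Since $\Pi\ge0$,

$$
(\Pi-\bar P)(\operatorname{tr}A-2)\ \ge\ (\Pi-\bar P)\,q-\bar P\,(\operatorname{tr}A-2-q).
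$$

Both $\operatorname{tr}A-2$ and $s$ integrate to zero, so

$$
\int\Pi\,(\operatorname{tr}A-2)\ \ge\ \int(\Pi-\bar P)\,q-\bar P\int s^2 .
$$

Monotonicity of $P_{\rm eq}$ gives $(\Pi-\bar P)q\ge\Gamma/2\bar f$, where

$$
\Gamma=\min\{|P_{\rm eq}(\rho_R)-\bar P|,1\}\,\min\{|\rho_R-\bar\rho|,1\}.
$$

Now replace $\Sigma_R$ by $\Pi I$ in Eq. (9). The error is controlled because $A$ is bounded, and we find

$$
\langle\Gamma\rangle\le\frac{2\bar P\langle(\rho_R-\bar\rho)^2\rangle}{\bar f}+C\bar f\Big(v^2+\frac1{R^2}+\langle|\Sigma_R-\Pi I|\rangle\Big). \tag{12}
$$

By Theorem 1 the first term is at most $C/\Lambda$. Let $k$, $R$, $m$ and finally $\Lambda$ tend to infinity, in this order. Since $\Gamma$ does not depend on $m$ or $\Lambda$, we obtain $\lim_R\limsup_k\langle\Gamma\rangle=0$.

The function $\Gamma$ is bounded below at any fixed distance from $\mathcal I(\bar\rho)$, and $\rho_R$ has bounded second moments. Therefore

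$$
\lim_{R\to\infty}\limsup_{k\to\infty}\ \big\langle\operatorname{dist}(\rho_R,\mathcal I(\bar\rho))\big\rangle=0. \tag{13}
$$

For (a), Eq. (13) and continuity of $P_{\rm eq}$ give $\langle|\Pi-\bar P|\rangle\to0$ in the same limits. We have $P-P_{\rm act}=\frac12\langle\operatorname{tr}\Sigma_R\rangle$ for every $R$, so Eqs. (5) and (11) prove the claim.

For (b), the average of $\rho_R$ over $Q_{R_k}$ differs from $\rho_{R_k}$ by at most $CR/R_k$ in mean absolute value. The distance to an interval is convex, so Jensen's inequality and Eq. (13) prove the claim.

For (c), the bound on second moments carries the mean density and Eq. (13) over to $\nu$. The ergodic theorem provides the limit of $\rho_R$. ∎

In summary, the thermodynamics of the passive axis is the true $\mathrm{Pe}\to0$ limit of the infinite active system. This holds at all densities, including those of the solid. It turns the thermodynamic part of the low-activity scenario of Ref. [3] from a finite-size observation into a theorem.

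The result has definite limits. It provides no rate of convergence and no numerical value for $\mathrm{Pe}_0$. It does not exclude demixing whose contrast vanishes with Pe, and it does not prove that MIPS occurs at large Pe. The existence of the passive plateau remains a numerical input. Finally, the theorem concerns local statistics and does not determine the long-distance decay of orientational or positional correlations at $\mathrm{Pe}>0$.

---

## Supplementary Material

We first collect geometric inequalities (Sec. S1). We then construct the steady state and prove Lemma 2 (Sec. S2), Lemma 1 (Sec. S3) and Lemma 3 (Sec. S4).

### S1. Close pairs

The derivative $U'$ is locally Lipschitz for $r>0$. The functions $U$, $\omega$ and $r^2|U''|$ are at most $Cr^{-p}$. For $r\le1/2$, both $U$ and $\omega$ are at least $cr^{-p}$.

For any set $S$ of particles,

$$
\sum_{i\ne j\in S}r_{ij}^{-p}\le C\sum_{i\in S}d_i^{-p}. \tag{S1}
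$$

To see this, assign each pair to a member with the smaller $d$. The partners assigned to $i$ are at least $d_i$ away from $i$ and from one another. As $p>2$, they contribute at most $Cd_i^{-p}$.

The disks of radius $d_i/2$ are disjoint. The $n$ particles in a square of side at most $1$ therefore satisfy $\sum d_i^2\le C$, and Jensen's inequality gives $n^{1+p/2}\le C\sum d_i^{-p}$. Let $z_i$ be the number of other particles within distance $1$ of $i$. Summing over squares and using $p\ge4$, we get for $R\ge1$

$$
\sum_iz_i^2+\int\rho_R^2+\int\rho_R^{1+p/2}\le CW. \tag{S2}
$$

Next, if $i$ is not crowded, then

$$
|U'(d_i)|\le\sum_{l:\ r_{il}<1}|\mathbf F_l|+C(N_0), \tag{S3}
$$

where the sum includes $l=i$. This is trivial if $d_i\ge1/N_0$. Otherwise let $S$ consist of the particles linked to $i$ by steps shorter than $1/N_0$. This set contains the nearest neighbor $j$ of $i$. It lies within distance less than $1$ of $i$, because $i$ is not crowded.

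Let $S_+=\{l\in S:(\mathbf r_l-\mathbf r_i)\cdot\mathbf e_{ij}\ge0\}$, and project the total force on $S_+$ onto $\mathbf e_{ij}$. Forces internal to $S_+$ cancel. Those from $S\setminus S_+$ contribute nonnegative amounts, one of which is $|U'(d_i)|$. There are at most $N_0^2$ forces from outside $S$, each at most $\sup_{r\ge1/N_0}|U'(r)|$. This proves Eq. (S3).

### S2. The steady state

#### A. Existence and integration by parts

Fix $N$ and let $d=\min_id_i$. Equation (S3) with $N_0=N$ gives $|\mathbf F|\ge c_Nd^{-p-1}-C_N$, while $\Delta H\le C_Nd^{-p-2}$. The generator $\mathcal L$ of Eq. (1) therefore satisfies

$$
\mathcal Le^{H/2}=\tfrac12e^{H/2}\big(-\tfrac12|\mathbf F|^2+\Delta H-v\,\mathbf n\cdot\mathbf F\big)\le-e^{H/2}+C_{N,v}.
$$

The process is a nondegenerate diffusion on the connected set of configurations with distinct positions. By the Lyapunov criterion [18] it never leaves this set. It has a unique stationary density $\mu>0$, with $\langle e^{H/2}\rangle<\infty$. All moments of $1/d$ are thus finite at fixed $N$.

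We use the following regularity theorem [19]. Suppose that a probability measure on a flat torus is stationary for $\Delta+\mathbf b\cdot\nabla$, with $\mathbf b$ square integrable. Then its logarithmic gradient is square integrable, and is the orthogonal projection of $\mathbf b$ onto the closure of the gradients of smooth functions.

After rescaling $\theta$, this gives Eq. (3) for Lipschitz $g$ and for $g=\log\mu$. It also gives Eq. (3) for $g=H$, by approximation with $\min\{H,t\}$. Equation (4) holds whenever each $\mathbf w_i$ is locally Lipschitz in $\mathbf r_i$, with $\mathbf w_i$ and $\nabla_i\mathbf w_i$ bounded by powers of $1/d$. To check this, insert a smooth cutoff in $H/t$ and let $t\to\infty$.

#### B. A stability inequality

Fix $i$ and a unit vector $\mathbf e$, and write $\partial=\mathbf e\cdot\nabla_i$. Let $0\le\chi(X)\le1$ be locally Lipschitz, with gradient bounded by a power of $1/d$. Apply Eq. (4) to the field whose only nonzero component is $\mathbf w_i=\chi^2(\mathbf e\cdot\mathbf F_i)\mathbf e$. Young's inequality on the two cross terms gives

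$$
\tfrac12\langle\chi^2(\mathbf e\cdot\mathbf F_i)^2\rangle\le\langle\chi^2\partial^2H+4|\partial\chi|^2+|\mathbf G_i|^2\rangle. \tag{S4}
$$

We abbreviate $\mathcal W=\langle W\rangle+v^2N$.

#### C. Particles that are not crowded

Take $\chi=d_i$. Then $|\partial\chi|\le1$ and $d_i^2|\partial^2H|\le C\sum_jr_{ij}^{-p}$. Summing Eq. (S4) over $i$ and two orthogonal directions, and using Eqs. (5) and (S1), gives $\langle\sum_id_i^2|\mathbf F_i|^2\rangle\le C\mathcal W$. Since $2|\mathbf F_i|\le d_i^2|\mathbf F_i|^2+d_i^{-2}$, also $\langle\sum_i|\mathbf F_i|\rangle\le C\mathcal W$.

Now sum Eq. (S3) over the particles that are not crowded. Each $l$ appears at most $N_0$ times, because the particles $i$ concerned lie within distance $2$ of one another. For $d_i\le r\le1/2$ we have $d_i^{-p}\le Cr|U'(d_i)|$. These particles therefore contribute at most $C(N_0)r\mathcal W$ to $\langle W_r\rangle$.

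#### D. Particles that are not braced

Put $g(r)=|U'(r)|/r$ and

$$
a_i=\sum_jg(r_{ij}),\qquad b_i(\mathbf e)=\sum_jg(r_{ij})(\mathbf e\cdot\mathbf e_{ij})^2 .
$$

There is $\kappa\ge1$ such that $|U''|+g\le\kappa(g+1)$ for $r<1$. Hence

$$
\partial^2H=\sum_j\big[(U''+g)(\mathbf e\cdot\mathbf e_{ij})^2-g\big]\le\kappa\,b_i(\mathbf e)+\kappa z_i-a_i .
$$

Choose $\chi$ to be a Lipschitz function of $b_i(\mathbf e)/(1+a_i)$ that equals $1$ below $1/4\kappa$ and $0$ above $1/2\kappa$. On its support, $\partial^2H\le(1-a_i)/2+\kappa z_i$. Moreover,

$$
|\nabla_ia_i|+|\nabla_ib_i|\le C\sum_{j:\,r_{ij}<1}r_{ij}^{-p-3}\le C(a_i/d_i+z_i),
$$

so that $|\partial\chi|\le C(1/d_i+z_i)$. The left side of Eq. (S4) is nonnegative. With Eq. (S2), this gives, for each $\mathbf e$,

$$
\Big\langle\sum_ia_i\,\mathbf 1\{b_i(\mathbf e)\le a_i/4\kappa\}\Big\rangle\le C\mathcal W. \tag{S5}
$$

Let $d_i\le1/2$, so that $a_i\ge cd_i^{-p-2}$. If $b_i(\mathbf e)\ge a_i/16\kappa$ for all $\mathbf e$, then

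$$
\sum_j\omega(r_{ij})(\mathbf e\cdot\mathbf e_{ij})^2\ge d_i^2\,b_i(\mathbf e)\ge c_0d_i^{-p}
$$

for a suitable $c_0$, and $i$ is braced.

A particle that is not braced thus has $b_i(\mathbf e_0)<a_i/16\kappa$ for some $\mathbf e_0$. Since $b_i(\mathbf e)\le2b_i(\mathbf e_0)+2|\mathbf e-\mathbf e_0|^2a_i$, the indicator in Eq. (S5) equals $1$ on an arc of fixed length. Integrating over $\mathbf e$ shows that these particles contribute at most $Cr^2\mathcal W$ to $\langle W_r\rangle$. Together with Sec. S2 C, this proves Lemma 2. ∎

### S3. The transport potential

#### A. Optimality

By Legendre duality, $\psi\in\mathcal C_M$ exactly when $\widehat{\psi^*}$ is periodic and $\psi^*-|y|^2/2M$ is convex. The functional $J$ is unchanged by adding a constant to $\psi$, so a maximizer $\psi$ exists by the Arzelà–Ascoli theorem. The bounds $0\le A\le M$ and the mean of $A$ follow from the definition of $\mathcal C_M$.

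For a competitor $\tilde\psi\in\mathcal C_M$, put $\zeta=\tilde\psi^*-\psi^*$. The functions $(\psi^*+t\zeta)^*$ belong to $\mathcal C_M$ for $0\le t\le1$. Their derivative at $t=0$ is $-\zeta(\nabla\psi)$. Optimality therefore gives

$$
\int_{\mathbb T}\zeta(\nabla\psi(x))\,f(x)\,dx\le\bar f\int_{\mathbb T}\zeta(y)\,dy. \tag{S6}
$$

#### B. Dependence on the positions

The function $y\mapsto\tilde\psi^*(y)-(x+h)\cdot y$ is $1/M$-strongly convex. Its minimum is $-\tilde\psi(x+h)$, attained at $\nabla\tilde\psi(x+h)$. Evaluating it at $y=\nabla\psi(x)$ gives

$$
\hat{\tilde\psi}(x+h)\le\hat\psi(x)+h\cdot\nabla\hat\psi(x)+\frac{|h|^2}2+\zeta(\nabla\psi(x))-\frac{|\nabla\tilde\psi(x+h)-\nabla\psi(x)|^2}{2M}. \tag{S7}
$$

Let $K=R^{-2}\mathbf 1_{Q_R(0)}$, so that $f=\Lambda+\sum_iK(\cdot-\mathbf r_i)$. Put $\mathbf u=K*\nabla\hat\psi$. Integrate Eq. (S7) against each term of $f$, with $h=0$ for the background and $h=\mathbf h_i$ for particle $i$. Equation (S6) removes the terms in $\zeta$ and gives the upper bound in

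$$
-\frac M2|\mathbf h|^2\le\Psi(X+\mathbf h)-\Psi(X)-\sum_i\mathbf h_i\cdot\mathbf u(\mathbf r_i)\le\frac12|\mathbf h|^2 .
$$

The lower bound follows from $\Psi(X+\mathbf h)\ge J(X+\mathbf h,\psi)$. Thus $\nabla_i\Psi=\mathbf u(\mathbf r_i)$, and the Hessian of $\Psi$ has norm at most $M$.

Taking $h=0$ and keeping the last term of Eq. (S7) gives instead

$$
J(X,\tilde\psi)\le J(X,\psi)-\frac{\Lambda}{2M}\|\nabla(\tilde\psi-\psi)\|_2^2 .
$$

In particular $\nabla\psi$ is unique, and it depends continuously on $X$.

Moving one particle by $h$ changes $J(\cdot,\tilde\psi)-J(\cdot,\psi)$ by at most $|h|\,\|K\|_2\|\nabla(\tilde\psi-\psi)\|_2$, and $\|K\|_2=1/R$. Maximizing over $\tilde\psi$, we find that $\Psi-J(\cdot,\psi)$ is at most $M|h|^2/2\Lambda R^2$ after the move. It vanishes before the move, so for almost every $X$

$$
\Delta_i\Psi\le(\nabla\cdot\mathbf u)(\mathbf r_i)+2M/\Lambda R^2 .
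$$

Finally, $\nabla\mathbf u=K*(I-A)$. Writing $\mathbf u(\mathbf r_i)-\mathbf u(\mathbf r_j)$ as an integral along the bond gives

$$
\sum_i\big[\mathbf F_i\cdot\mathbf u(\mathbf r_i)+(\nabla\cdot\mathbf u)(\mathbf r_i)\big]=\int\Sigma_R:(I-A).
$$

The last two displays and Eq. (6) prove Eq. (9).

#### C. The Monge–Ampère inequality

At almost every $x_0$, the map $\nabla\psi$ is differentiable and $f$ is locally constant. Fix such a point, and set $A=A(x_0)$ and $y_0=\nabla\psi(x_0)$. If $A$ has the eigenvalue $M$, then Eq. (8) holds. Assume therefore that $A<M$. The function

$$
\beta(y)=\psi^*(y)-\psi^*(y_0)-x_0\cdot(y-y_0)-|y-y_0|^2/2M
$$

is convex, nonnegative, and zero at $y_0$.

Let $A_1=A+\delta I<M$ with $\delta>0$. Near $x_0$, $\psi$ lies below its tangent paraboloid of Hessian $A_1$. It follows that, near $y_0$,

$$
\beta(y)\ge\tfrac12(y-y_0)\cdot(A_1^{-1}-I/M)(y-y_0).
$$

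By convexity, the set $\{\beta<t\}$ shrinks to $y_0$ as $t\to0$.

For small $t$, let $\zeta$ be the periodic extension of $(t-\beta)_+$. Adding $\zeta$ to $\psi^*$ replaces $\beta$ locally by the convex function $\max\{\beta,t\}$. Hence $\zeta$ is admissible in Eq. (S6).

For a positive definite matrix $B$, we have $\int(t-\frac12z\cdot Bz)_+dz=\pi t^2/\sqrt{\det B}$. The right side of Eq. (S6) is therefore at most

$$
\pi t^2\,\bar f\,\sqrt{\det A_1}\big/\sqrt{\det(I-A_1/M)} .
$$

For the left side, the identity $\psi^*(\nabla\psi)=x\cdot\nabla\psi-\psi$ gives

$$
\beta(\nabla\psi(x_0+z))=\tfrac12z\cdot A(I-A/M)z+o(|z|^2).
$$

Rescale $z$ by $\sqrt t$ and apply Fatou's lemma. The lower limit of the left side of Eq. (S6), divided by $t^2$, is at least

$$
\pi f(x_0)\big/\sqrt{\det A\,\det(I-A/M)} ,
$$

understood as infinite if $\det A=0$. Comparing the two bounds and letting $\delta\to0$ gives $\det A\ge f(x_0)/\bar f$. Since $\operatorname{tr}A\ge2\sqrt{\det A}$, Eq. (8) follows. This proves Lemma 1. ∎

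### S4. Local equilibrium

#### A. The limit is a canonical Gibbs state

Translation invariance and Theorem 1 bound $\langle\sum_{i\in Q}d_i^{-p}\rangle$ by $C|Q|$ for every square $Q$. The point processes are thus tight, and a subsequence converges to a translation-invariant $\nu$. By Fatou's lemma $\nu$ obeys the same bound, so it has distinct points and finite energy density.

Fix an open square $Q$ and an integer $n$. Let $\mathcal O$ be the connected open set of $n$-tuples of distinct points of $Q$. In Eq. (4), choose a field that vanishes unless $Q$ contains exactly $n$ particles, and that acts only on those particles. Take it to be the product of two factors:

- a symmetrized smooth field with compact support in $\mathcal O$;
- a bounded, continuous, local function of the outside configuration that vanishes when too many particles lie near $Q$.

The integrand on the left of Eq. (4) is then bounded and $\nu$-almost surely continuous. The right side is $O(v)$, since Eq. (5) and translation invariance give $\langle\sum_{i\in Q}|\mathbf G_i|^2\rangle\le\bar\rho v^2|Q|$.

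Pass to the limit for a countable dense family of such fields. For almost every outside configuration, the conditional law of the $n$ inside positions, multiplied by $e^{H}$, has zero distributional gradient on $\mathcal O$. Here $H$ includes the interaction with the outside. Since $\mathcal O$ is connected, this law is the Boltzmann distribution.

#### B. The stress in a large square

Let $\gamma$ be the Boltzmann distribution of $n$ particles in $Q_R$, with an arbitrary outside configuration. Let $R\to\infty$ and $n/R^2\to\rho$. In this subsection $H$ includes only pairs inside $Q_R$, and $\Sigma^{\rm in}$ is $\Sigma_R$ restricted to those pairs.

Since $U\ge0$ has range $1$, the density of $\gamma$ with respect to $dX/n!$ is at most $e^{-H}/Z(Q_{R-2},n)$, whatever the outside configuration. It follows that $\gamma[e^H]\le e^{CR^2}$. Thus $H\le C'R^2$ with probability tending to $1$, where the constants may depend on $\rho$.

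Let $E$ be a symmetric matrix of norm at most $1$. For small $t>0$, put $H_t(X)=H((I+tE)X)$ and $\lambda=\det(I+tE)$. A change of variables gives

$$
\gamma\big[e^{H-H_t}\big]\le\lambda^{-n}\,Z((I+tE)Q_R,n)\big/Z(Q_{R-2},n).
$$

The logarithm of the right side, divided by $R^2$, tends to

$$
f_{\rm eq}(\rho)-\lambda f_{\rm eq}(\rho/\lambda)-\rho\log\lambda=t\,(P_{\rm eq}(\rho)-\rho)\operatorname{tr}E+o(t).
$$

On the other hand, use Taylor's formula, Eq. (S1) for the inside configuration, and $d^{-p}\le C(U(d)+1)$. These give

$$
H-H_t=t\,E:(R^2\Sigma^{\rm in}-nI)+O\big(t^2(H+n)\big).
$$

Apply Markov's inequality and choose $t$ small. For every $\delta>0$, we obtain $E:\Sigma^{\rm in}\le P_{\rm eq}(\rho)\operatorname{tr}E+\delta$ with probability tending to $1$. Using $\pm E$ for a basis of symmetric matrices shows that $\Sigma^{\rm in}\to P_{\rm eq}(\rho)I$ in probability. In particular, $P_{\rm eq}(\rho)\ge\rho$.

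The argument applies to every sequence of outside configurations and every convergent sequence $n/R^2$. The convergence is therefore uniform in the outside configuration and in bounded $n/R^2$.

Under $\nu$, the variables $\rho_R$ are tight. By Eq. (S1), the bonds that meet the boundary of $Q_R$ contribute $O(1/R)$ to $\Sigma_R$ in the mean. Hence

$$
\epsilon_R:=|\Sigma_R-P_{\rm eq}(\rho_R)I|\to0\quad\text{in $\nu$-probability}. \tag{S8}
$$

#### C. Convergence in the mean

By Eq. (S1), for $R\ge1$,

$$
|\Sigma_R|\le CR^{-2}\sum_{i\in Q_{R+2}}d_i^{-p}.
$$

Split the sum at $d_i=r(\delta)$. The part with $d_i>r(\delta)$ is at most $Cr(\delta)^{-p}\rho_{R+2}$, whose second moment is bounded uniformly in $R$ and $k$. The other part has mean at most $C(\delta+v^2)$, by Eq. (10). Since $\delta$ is arbitrary,

$$
\lim_{m\to\infty}\ \sup_{R\ge1}\ \limsup_{k\to\infty}\ \langle(|\Sigma_R|-m)_+\rangle=0. \tag{S9}
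$$

Separating the events $\epsilon_R<\delta$ and $\epsilon_R\ge\delta$ gives, in operator norm,

$$
\langle|\Sigma_R-\Pi I|\rangle\le2\delta+2m\,\mathrm{Prob}(\epsilon_R\ge\delta)+\langle(|\Sigma_R|-m)_+\rangle .
$$

The variable $\epsilon_R$ is $\nu$-almost surely continuous in the configuration. The upper limit in $k$ of the probability is therefore at most $\nu(\epsilon_R\ge\delta)$. Equations (S8) and (S9) now prove Eq. (11), and with it Lemma 3. ∎
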